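# Nonlinear Stability of a Bose-Einstein Condensate Soliton in a Harmonic Channel

Claude

*Autonomous unpublished manuscript*

**Abstract.** A dark soliton in a wide Bose-Einstein condensate bends and breaks into vortices. Tight transverse confinement is expected to prevent this snake instability, but in harmonic traps the evidence comes from trial wavefunctions and simulations. We study the full two-dimensional Gross-Pitaevskii equation in a harmonic channel of frequency ω. We prove that the stationary dark soliton is nonlinearly stable for all times, against perturbations of any symmetry, when the chemical potential satisfies μ ≤ 1.75ħω. We also prove that it has an exponentially growing mode when μ ≥ 2.4ħω. For an elongated condensate in the local density approximation, these conditions place the critical anisotropy between 0.058gN and 0.129gN. Finally, we show that the transversely even mode has no bifurcation for anisotropies above 0.075gN, although a recent variational calculation put its threshold at 0.140gN.

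## I. Introduction

A dark soliton is a density notch across which the phase of a condensate jumps. It is stable in one dimension. In an extended condensate, long transverse modulations grow [1] and turn the soliton into vortices [2].

The suppression of this snake instability by confinement has been studied through the Bogoliubov-de Gennes (BdG) equations [3,4], wavelength criteria [5], few-mode expansions [6], and separation of scales [7]. Tanyeri, Gürkan, Keleş, and Oktel [8] recently treated an anisotropic two-dimensional trap, using a trial function with one complex amplitude and neglecting the axial potential near the soliton. With a sine-shaped modulation and a chosen wavenumber, they obtained the critical anisotropy $\omega_c\simeq0.0847\,gN$, close to their simulated value $0.0833\,gN$.

That calculation does not establish stability. In its Thomas-Fermi form, long waves grow at every anisotropy, and a cosine-shaped modulation gives the conflicting threshold $0.140\,gN$. A trial function also cannot control perturbations outside its own family.

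The rigorous results we know of concern uniform backgrounds, where the soliton is explicit. They include orbital stability on the line [9,10], transverse instability [11], energy minimization on a narrow periodic cylinder [12], and the soliton-vortex transition in a strip with Neumann walls [13,14]. In a harmonic channel the soliton is not explicit and the variables do not separate.

In this work we prove nonlinear stability in the harmonic channel over an explicit range of chemical potentials, with no restriction on the shape of the perturbation. The main difficulty is the transversely even sector, where the soliton is never an unconstrained energy minimum. We treat it with exact identities that reduce the question to an oscillator inequality on the nodal line.

Section II introduces the model and Sec. III describes the soliton. Section IV treats the odd perturbations and Sec. V the even ones. Section VI proves nonlinear stability and bounds the critical anisotropy. Section VII concludes.

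## II. Model

In the units of Ref. [8], the trap is $(x^2+\omega^2y^2)/2$, the coupling is $g$, and the particle number is $N$. As in that work, we drop the axial potential near the soliton. We measure lengths in $\omega^{-1/2}$, time in $2/\omega$, and density in $\omega/2g$. The Gross-Pitaevskii (GP) equation becomes

$$i\psi_t=(-\partial_x^2+H+|\psi|^2-m)\psi,\qquad H=-\partial_y^2+y^2,\qquad m=2\mu/\omega. \tag{1}$$

The eigenvalues of $H$ are $1,3,5,\dots$, and $e_0$ denotes its normalized ground state. We set $\delta=m-1>0$.

The background $\rho(y)$ is the unique positive decaying solution of $(H-m+\rho^2)\rho=0$. Its line density is $n(m)=\int\rho^2dy$. The axial trap enters only through the local density relation

$$\frac{gN}{\omega}=\frac12\int n(m-z^2)\,dz, \tag{2}$$

with $n=0$ for $m\le1$. Statements about $m$ below are exact statements about Eq. (1). Statements about $gN$ also use Eq. (2).

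We write $(f,h)=\int fh\,dy$, with norm $\|\cdot\|$, and $\langle f\rangle=n^{-1}\int f\rho^2dy$. The symbols $\iint$ and $\iint_+$ denote integrals over the plane and over $x>0$. Define

$$2\kappa^2=\langle\rho^2\rangle,\qquad \nu=\frac{\rho^2}{2\kappa^2},\qquad p=-\frac{\rho'}{\rho},\qquad T=-\partial_y^2+2p\,\partial_y.$$

The operator $T$ is unitarily equivalent to $H-m+\rho^2$, so its second even eigenvalue is at least $4-\delta$. For even $f$ this gives

$$\langle f_y^2\rangle\ge(4-\delta)\left(\langle f^2\rangle-\langle f\rangle^2\right). \tag{3}$$

Appendix A shows that $0<p\le y$ and $p'>0$ for $y>0$, and that

$$\langle(\nu-1)^2\rangle\le0.155,\qquad \langle\sqrt\nu\rangle\ge0.97,\qquad \nu\le\sqrt2. \tag{4}$$

We need the $L^2$ angle $\alpha_0$ between $\rho$ and $e_0$. Put $s=(\rho,(H-1)\rho)/n=\delta-2\kappa^2$. Then $4\sin^2\alpha_0\le s<\delta$. On even functions $(H-1)^2\ge4(H-1)$, and $(H-1)\rho=(\delta-\rho^2)\rho$. Equation (4) therefore gives

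$$s(4-s)-0.155(\delta-s)^2\le0.$$

The left side is concave in $s$ and, for $\delta<4$, positive at $s=\delta$. It is also positive at $s=0.086\delta$ if $\delta\le2.5$, and at $s=0.45$ if $\delta\le3.5$. Hence

$$\sin^2\alpha_0\le0.0215\,\delta,\qquad 0.457\,\delta\le\kappa^2\le\delta/2\qquad(\delta\le2.5), \tag{5}$$

$$4-\delta-4\sin^2\alpha_0>0\qquad(\delta\le3.5). \tag{6}$$

## III. Wavefunction of the Soliton

On $x>0$, the function

$$u_-=\sqrt\delta\,e^{-y^2/2}\tanh\!\big(\sqrt{\delta/2}\,x\big) \tag{7}$$

is a subsolution of the stationary equation, and $\rho\ge u_-$ is a supersolution. Monotone iteration gives a solution with $u_-\le u\le\rho$ that is even in $y$ and vanishes at $x=0$. Its odd extension is the dark soliton. We use the notation

$$w=u_x,\qquad \tau=u/\rho,\qquad \sigma=1-\tau^2,\qquad W=\rho^2\sigma,$$

$$L=-\partial_x^2+H-m+u^2,\qquad L_+=L+2u^2.$$

Since $Lu=0$ and $u>0$ for $x>0$, the operator $L$ is nonnegative on functions vanishing at $x=0$. This yields a maximum principle on the half-plane or on a quadrant. Suppose that $c>0$, that $(L+c)v\le0$, that $v\le0$ on the boundary, and that $v$ is bounded in $H^1$ on unit slabs in $x$. Testing with $v_+$ times a squared cutoff of length $R$ bounds the cut-off integral of $cv_+^2$ by $O(1/R)$. Thus $v\le0$.

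Taking $v=u-U$ and $c=uU+U^2$ shows that $u$ lies below every positive supersolution $U$ in this class. So $u$ is unique. It also lies below its translates $u(x+x_0,y)$ with $x_0>0$. Since $L_+w=0$, the strong maximum principle gives $w>0$, and $u\to\rho$ as $x\to\infty$. Moreover,

$$\big[-\partial_x^2+T+\rho^2\tau(1+\tau)\big](1-\tau)=0. \tag{8}$$

The transverse part of this operator is strictly positive for large $x$. Hence $\rho-u$ and its derivatives decay exponentially in $x$, locally uniformly in $m$.

Differentiating the stationary equation gives

$$L_+u_{xx}=-6uw^2,$$
$$(L_++2)(u_y+yu)=2yu^3,$$
$$(L_++2p')(u_y+pu)=-2pWu.$$

The maximum principle now implies

$$\tau_{xx}\le0,\qquad \partial_y(u/e_0)\ge0,\qquad \tau_y\le0\qquad(x,y>0). \tag{9}$$

We will repeatedly use Chebyshev's inequality, which says that two increasing functions have nonnegative covariance. Let $w_0=w(0,\cdot)$, and let $\alpha$ and $\alpha'$ be its angles with $e_0$ and $\rho$. By Eq. (9), $e_0/w_0$ decreases and $\rho/w_0$ increases with $|y|$. Chebyshev's inequality with weight $w_0^2$ gives $\cos\alpha_0\le\cos\alpha\cos\alpha'$, so

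$$\alpha,\alpha'\le\alpha_0. \tag{10}$$

The profile obeys $-\tau_{xx}+T\tau=W\tau$. Multiplying by $\tau_x$ and averaging gives the first integral

$$\langle\tau_x^2\rangle=\langle\tau_y^2\rangle+\tfrac12\langle\rho^2\sigma^2\rangle. \tag{11}$$

In particular, $\|w_0\|^2=n\kappa^2$. Multiplying instead by $\tau$, integrating, and using Eq. (11), we obtain

$$\int_0^\infty\!\langle W\rangle dx=\int_0^\infty\!\langle|\nabla\tau|^2+\rho^2\sigma^2\rangle dx\ge\frac32\int_0^\infty\!\langle\tau_x^2+\tfrac12\rho^2\sigma^2\rangle dx\ge\frac{3}{\sqrt2}\int_0^\infty\!\langle\rho\sigma\tau_x\rangle dx=\sqrt2\langle\rho\rangle.$$

Chebyshev's inequality also gives $\langle W\rangle\le2\kappa^2\langle\sigma\rangle$. By Eq. (4), the depletion length of the soliton satisfies

$$d\equiv\int_0^\infty\langle\sigma\rangle\,dx\ge\frac{0.97}{\kappa}. \tag{12}$$

## IV. Dynamical Equations

For $\psi=u+a+ib$ with $a,b$ real, the BdG equations are

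$$a_t=Lb,\qquad b_t=-L_+a. \tag{13}$$

Since $w>0$, the operator $L_+$ is nonnegative and its kernel is spanned by $w$. Stability therefore depends on the quadratic form of $L$,

$$Q(b)=\iint\rho^2|\nabla(b/\rho)|^2-\iint Wb^2.$$

We work in the space $\mathcal H$ with norm

$$\|b\|_*^2=\iint\rho^2|\nabla(b/\rho)|^2+\iint_{|x|<1}|b|^2.$$

Functions in $\mathcal H$ grow at most like $|x|^{1/2}$ in transverse norm, while $W$ decays exponentially. So $Q$ differs from $\|\cdot\|_*^2$ by a compact form. Perturbations of different parity decouple.

For $b$ odd in $x$, the ground-state substitution gives $Q(b)\ge\iint u^2|\nabla(b/u)|^2$. Thus $Q$ is positive except on the phase mode $u$.

For $b$ odd in $y$, we use $u^2\ge u_-^2$ and Temple's inequality [15]. It states that the lowest eigenvalue of an operator is at least $E-V/(E_2-E)$. Here $E$ and $V$ are the mean and variance in a trial state, and $E_2>E$ is a lower bound on the second eigenvalue. For $H+Ae^{-y^2}$ on odd functions, take the trial state $ye_0$ and $E_2=7$. If $0\le A\le2.5$, then

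$$H+Ae^{-y^2}\ge3+2^{-3/2}A-\frac{(3^{-3/2}-1/8)A^2}{4-2^{-3/2}A}\ge3+0.29A.$$

We apply this at each $x$ with $A=\delta\tanh^2(\sqrt{\delta/2}\,x)$. The operator $-\partial_x^2+0.29A(x)$ has ground energy $q\delta/2$, where $q(q+1)=0.58$ and so $q>0.41$. Therefore

$$L\ge2-0.795\,\delta>0\quad\text{on functions odd in }y,\qquad \delta\le2.5. \tag{14}$$

To prove instability we need an upper bound on $u$. For $m\ge4.8$, define $\beta\in(0,0.303)$ and $k$ by

$$m=\frac{3}{2\beta}-\frac\beta2,\qquad 2k^2=m-\beta=\frac{3(1-\beta^2)}{2\beta}.$$

Let $U=\sqrt{2.2}\,k\,e^{-\beta y^2/2}\tanh kx$. Its stationary residual, divided by $U$, is

$$(1-\beta^2)y^2+2k^2\big(1.1e^{-\beta y^2}-1\big)\tanh^2kx.$$

This is nonnegative because $1.1e^{-t}\ge\frac23e^{1/2-t}\ge1-\frac23t$. Hence $u^2\le U^2$.

The Rayleigh quotient of $L$ in the state $ye^{-5y^2/12}\operatorname{sech}^{3/4}kx$ is then at most

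$$F=3.05-m+k^2\big[0.225+0.88(1+1.2\beta)^{-3/2}\big].$$

By convexity, the bracket is at most $1.105-1.08\beta$ on $[0,0.303]$. It follows that

$$\beta F\le-0.67125+2.24\beta-0.32875\beta^2+0.81\beta^3.$$

This cubic is increasing and is below $-10^{-4}$ at $\beta=0.303$. So $L$ has a negative direction that is odd in $y$.

In this sector $L_+$ has a bounded positive inverse, and the essential spectrum of $L$ is strictly positive. The bottom of the spectrum of $L+\Gamma^2L_+^{-1}$ is negative at $\Gamma=0$. It is continuous in $\Gamma$ and at least $2\Gamma-2\sup u^2$. Hence $(L+\Gamma^2L_+^{-1})b=0$ for some $\Gamma>0$ and $b\neq0$. With $a=-\Gamma L_+^{-1}b$, the pair $e^{\Gamma t}(a,b)$ solves Eq. (13). This crossing argument is of the type used in Ref. [11].

**Result 1.** *For every $\mu\ge2.4\,\omega$, the soliton has an exponentially growing mode that is odd in $y$.*

## V. The Even Modes

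The remaining perturbations are even in both variables and include the cosine mode of Ref. [8]. Here $Q$ is never positive, since $Q(\rho)<0$. However, $\iint bw$ is the linearized momentum and is conserved. We will show that

$$\Lambda(m)=\sup\left\{\frac{\iint Wb^2}{\iint\rho^2|\nabla(b/\rho)|^2}:\ 0\ne b\in\mathcal H\text{ even in }x,y,\ \iint bw=0\right\}<1 \tag{15}$$

for $\delta\le2.5$.

By the exponential decay in Sec. III, the supremum is attained and is continuous in $m$. Appendix B shows that $\Lambda<1$ for small $\delta$. It therefore suffices to exclude $\Lambda=1$.

At such a point a maximizer solves $Lb=cw$, with a Lagrange multiplier $c$. Since $T$ has a spectral gap, $b$ tends exponentially to a multiple of $\rho$ as $x\to\infty$.

### A. Zero modes

For a solution of $Lh=0$,

$$\frac{d}{dx}\Big[\|h_x\|^2-(h,(H-m+u^2)h)\Big]=-2(uw,h^2).$$

If $h$ is even in $x$, and the bracket tends to $C$ at infinity, we obtain the Rellich-type identity

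$$-(h_0,(H-m)h_0)=C+\iint_+2uw\,h^2,\qquad h_0=h(0,\cdot). \tag{16}$$

Suppose that $c=0$. Then Eq. (16) applies to $b$ with $C=0$, and gives $(b_0,(H-m)b_0)<0$.

On the other hand, the Wronskian $(u,b_x)-(w,b)$ is constant and vanishes at infinity. Hence $(b_0,w_0)=0$, and so $|(b_0,e_0)|\le\|b_0\|\sin\alpha$. For even $f$,

$$(f,(H-m)f)\ge(4-\delta)\|f\|^2-4(f,e_0)^2. \tag{17}$$

Equations (6) and (10) now give $(b_0,(H-m)b_0)\ge0$, a contradiction. This step needs only $\delta\le3.5$ and does not use the momentum constraint.

**Result 2.** *For $\omega/2<\mu\le2.25\,\omega$, the only bounded solutions of $Lb=0$ that are even in $y$ are multiples of the phase mode $u$. The zero mode required for a cosine-type bifurcation is therefore absent.*

### B. The momentum constraint

If $c\ne0$, normalize $b$ so that $Lb=-2w$, and write its limit as $\ell\rho$. Since $L(xu)=-2w$, the even function $h=xu-b$ solves $Lh=0$ and approaches $(x-\ell)\rho$.

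We apply Green's formula on $x>0$ to $h$ and each of $u$, $xu$, $w$, and $x\rho$. Using $Lw=-2u^2w$ and $L(x\rho)=-x\rho W$, we find

$$(h_0,w_0)=-n,\qquad \iint_+wh=-\frac{n\ell}{2},\qquad \iint_+u^2wh=0, \tag{18}$$

$$n\ell=-(h_0,\rho)-\iint_+x\rho Wh. \tag{19}$$

Since $\iint_+xuw=nd/2$, the constraint $\iint bw=0$ requires

$$\ell=-d. \tag{20}$$

Physically, $b$ is the deformation of a slowly moving soliton. Equation (20) says that its inertial mass vanishes, which is the borderline of the momentum criterion [16]. We exclude it by bounding $\ell$ from below.

Set $B=-\kappa h_0/\sqrt n$ and $r=n^{-1}\iint_+2uwh^2$. Equation (16), with $C=n$, becomes

$$r+1=-\kappa^{-2}(B,(H-m)B). \tag{21}$$

By Eq. (18), we may subtract $2u^2w/\kappa^2$ from $x\rho W$ in Eq. (19). We have $\iint_+2u^3w=n\kappa^2$, and Green's formula for $u$ and $x\rho$ gives $\iint_+x\rho Wu=n$. Therefore

$$\iint_+\frac{(x\rho W-2u^2w/\kappa^2)^2}{2uw}=n\Big(Z-\frac1{\kappa^2}\Big),\qquad Z=\int_0^\infty\Big\langle\frac{\rho^2x^2\sigma^2}{2\tau\tau_x}\Big\rangle dx.$$

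The Cauchy-Schwarz inequality in Eq. (19) yields

$$\kappa\ell\ge\frac{(B,\rho)}{\sqrt n}-\sqrt{(\kappa^2Z-1)\,r}. \tag{22}$$

### C. A bound on Z

Let $J=(1-\tau)^2/\tau_x$ and $M(\tau)=2-(1-\tau)^2$. Combining Eq. (8) with $(\partial_x^2-T)\tau_x=\rho^2(3\tau^2-1)\tau_x$ gives

$$(\partial_x^2-T)J=\rho^2MJ+2J\Big|\nabla\ln\frac{1-\tau}{\tau_x}\Big|^2\ge\rho^2MJ,\qquad J_x(0,y)=-2. \tag{23}$$

Concavity of $\tau$ implies $J\le2\int_x^\infty(1-\tau)\,dx'$. So $\langle J^2\rangle$ decays exponentially, and the following integrations are justified by cutoffs.

First put $j(y)=\int_0^\infty J\,dx=\int_0^1(1-\tau)^2\tau_x^{-2}d\tau$. Both $M$ and $\tau_x^{-2}$ increase with $\tau$, and the mean of $M$ with weight $(1-\tau)^2$ is $7/5$. Chebyshev's inequality gives $\int MJ\,dx\ge\frac75j$. We integrate Eq. (23) in $x$, multiply by $j$, and average:

$$\langle j_y^2\rangle+\tfrac{14}5\kappa^2\langle\nu j^2\rangle\le2\langle j\rangle.$$

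Equations (3) and (4) give

$$\langle j\rangle=\langle\nu j\rangle+\langle(1-\nu)j\rangle\le\langle\nu j^2\rangle^{1/2}+\Big(\frac{0.155}{4-\delta}\langle j_y^2\rangle\Big)^{1/2}.$$

By Cauchy-Schwarz, these two inequalities imply

$$\langle j\rangle\le2\Big(\frac5{14\kappa^2}+\frac{0.155}{4-\delta}\Big). \tag{24}$$

Next, multiplying Eq. (23) by $x^2$ gives $\int_0^\infty\langle\rho^2x^2MJ\rangle dx\le2\langle j\rangle$. At fixed $y$, the function $X=x/(\tau\tau_x)$ is increasing by concavity, and

$$\int_0^\infty\frac{x^2\sigma^2}{2\tau\tau_x}dx=\int_0^1X^2\,\frac{\tau\sigma^2}{2}\,d\tau,\qquad \int_0^\infty x^2MJ\,dx=\int_0^1X^2\,\tau^2(1-\tau)^2M\,d\tau.$$

The weights multiplying $X^2$ have integrals $1/12$ and $2/35$. The ratio of the second weight to the first is $1-(1-\tau)^2(1+2\tau)/(1+\tau)^2$, which is increasing. Chebyshev's inequality therefore gives $Z\le\frac{35}{24}\cdot2\langle j\rangle$. With Eqs. (5) and (24),

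$$\kappa^2Z-1\le\frac{13}{12}+\frac{35}{6}\,\frac{0.155\,\kappa^2}{4-\delta}<1.84\qquad(\delta\le2.5). \tag{25}$$

### D. The estimate on the nodal line

By Eq. (18), $B=w_0/\|w_0\|+B'$ with $B'\perp w_0$. Write $\|B'\|=t\sqrt\delta$ and $\sin\alpha=\xi\sqrt\delta$. Equations (5) and (10) give $0\le\xi\le0.1467$ and

$$(B,\rho)/\sqrt n\ge\cos\alpha_0-\|B'\|\sin\alpha_0\ge0.972-0.367\,t.$$

Also, $|(B,e_0)|\le\cos\alpha+\|B'\|\sin\alpha$ and $4-\delta-4\sin^2\alpha\ge1.285$. Equations (5), (17), and (21) then imply

$$r+1\le\frac{1-4\xi^2+8\xi t-1.285\,t^2}{0.457}.$$

We insert these bounds into Eq. (22) and use $\sqrt{1.84\,r}\le0.92+r/2$:

$$\kappa\ell\ge0.552-\frac{1-4\xi^2+(8\xi+0.336)t-1.285\,t^2}{0.914}.$$

The maximum of the numerator over $t$ is $1-4\xi^2+(8\xi+0.336)^2/5.14$. This increases with $\xi$ and is below $1.358$ at $\xi=0.1467$. Hence

$$\kappa\ell>-0.94.$$

Equations (12) and (20) would require $\kappa\ell\le-0.97$. This contradiction proves Eq. (15).

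## VI. Stability of the Soliton

We now pass to the nonlinear dynamics, following the energy-momentum strategy of Refs. [9,10]. Let $\Sigma=\{v\in H^1:yv\in L^2\}$. The standard Strichartz theory for quadratic potentials [17] gives unique local solutions $\psi=u+v$, continuous in time with values in $u+\Sigma$. They conserve

$$\mathcal E=\iint\rho^2|\nabla(\psi/\rho)|^2+\tfrac12(|\psi|^2-\rho^2)^2,\qquad P=\lim_{R\to\infty}\operatorname{Im}\iint_{|x|<R}\bar\psi\psi_x.$$

With $\eta=|\psi|^2-u^2$, the equation reads $iv_t=Lv+\eta(u+v)$. The energy bounds $\|\eta\|_{L^2}$, so $\|v\|_{L^2}$ grows at most linearly and the solutions are global.

We measure the distance to the soliton family by

$$D(\psi)=\inf_{x_0,\vartheta}\big(\|v\|_*+\|\eta\|_{L^2}\big),\qquad u+v=e^{i\vartheta}\psi(x+x_0,y),\quad \eta=|u+v|^2-u^2.$$

When $D$ is small, the implicit function theorem lets us choose $x_0$ and $\vartheta$ so that $v=a+ib$ satisfies $\iint aw=\iint buW=0$, with $\|v\|_*+\|\eta\|_{L^2}$ comparable to $D$. The energy obeys the exact identity

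$$\mathcal E(\psi)-\mathcal E(u)=Q(a)+Q(b)+\tfrac12\iint\eta^2. \tag{26}$$

*The imaginary part.* Let $\delta\le2.5$. Sections IV and V show that $Q(b)>0$ for every nonzero $b$ with $\iint bw=\iint buW=0$. Since $Q$ is a compact perturbation of the squared norm,

$$Q(b)\ge c\|b\|_*^2-C\Big(\iint bw\Big)^2. \tag{27}$$

Here and below, $c$ and $C$ are positive constants that depend on $m$.

*The real part.* For some large $K$, all $a$ with $\iint aw=0$ satisfy

$$Q(a)+2(1-K^{-1})\iint_{|x|<K}u^2a^2\ge c\|a\|_*^2.$$

Otherwise a normalized sequence, with $K\to\infty$, would have a nonzero weak limit with $Q(a)+2\iint u^2a^2\le0$. That limit would lie in the kernel of $L_+$ and be orthogonal to $w$, which is impossible. Since $\eta=2ua+|v|^2$, the local Sobolev inequality now gives

$$Q(a)+\tfrac12\iint\eta^2\ge c\big(\|a\|_*^2+\|\eta\|_{L^2}^2\big)-CD^3. \tag{28}$$

*The momentum.* Put $R=D^{-1/2}$ and write $u+v=\phi(x)\rho+\psi_1$ with $(\psi_1,\rho)=0$. The energy density, integrated over $y$, controls $|\phi'|^2$, $\|\partial_x\psi_1\|^2$, and $\|\psi_1\|^2$. It also controls $(|\phi|-1)^2$, because

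$$\big||\phi|-1\big|\,\|\rho^2\|\le\big\||u+v|^2-\rho^2\big\|+\|\rho\psi_1\|.$$

The energy in $|x|>R$ is $O(D^2)$. On the two tails we can therefore write $\phi=\pm|\phi|e^{i\theta}$, with $|\phi|$ close to 1 and $\theta(\pm R)$ small. There the momentum density differs from $n\theta'$ by at most a constant times the energy density. The tails contribute

$$n[\theta(\infty)-\theta(-\infty)]-n[\theta(R)-\theta(-R)]+O(D^2).$$

The region $|x|<R$ contributes

$$-2\iint bw+\big[(u,b)\big]_{-R}^{R}+O(RD^2).$$

The terms at $\pm R$ cancel up to $O(RD^2)$. Also, $\theta(\infty)-\theta(-\infty)$ is a multiple of $2\pi$, since the original solution lies in $u+\Sigma$. This multiple must vanish when $P$ and $D$ are small. Thus

$$P=-2\iint bw+O(D^{3/2}). \tag{29}$$

Equations (26)–(29) give $cD^2\le\mathcal E(\psi)-\mathcal E(u)+CP^2+CD^3$. For initial data at distance $\varepsilon$ from $u$ in $\Sigma$, the two conserved terms on the right are $O(\varepsilon^2)$. Continuity of $D$ in time then gives the main result.

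**Result 3.** *Let $\omega/2<\mu\le1.75\,\omega$. There are $\varepsilon_0,C>0$ such that every solution of Eq. (1) with $\|\psi(0)-u\|_\Sigma\le\varepsilon_0$ satisfies*

$$\sup_{t\in\mathbb R}D(\psi(t))\le C\,\|\psi(0)-u\|_\Sigma.$$

Appendix C converts the three results to particle numbers through Eq. (2):

| Chemical potential | Sufficient anisotropy | Conclusion |
|---|---|---|
| $\mu\le1.75\,\omega$ | $\omega\ge0.129\,gN$ | Nonlinear stability against perturbations of any symmetry |
| $\mu\le2.25\,\omega$ | $\omega\ge0.075\,gN$ | No cosine-type bifurcation |
| $\mu\ge2.4\,\omega$ | $\omega\le0.058\,gN$ | Exponentially growing sine-type mode |

If $\omega_c$ is the least anisotropy above which the soliton is always stable, then

$$0.058\,gN\le\omega_c\le0.129\,gN. \tag{30}$$

## VII. Conclusion

We have proved that harmonic confinement of explicit strength makes a dark soliton nonlinearly stable in the full GP equation. This establishes that the critical anisotropy is of order $gN$, with no ansatz for the dynamics, no Thomas-Fermi transverse profile, and no selected wavenumber.

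The results also settle two difficulties in the variational treatment of Ref. [8]. Its persistent long-wave instability is absent from the GP equation. Its cosine threshold $0.140\,gN$ lies where the soliton is nonlinearly stable. A cosine-type bifurcation requires $\omega<0.075\,gN$, which is below the simulated onset $0.0833\,gN$ and consistent with the sine-shaped decay reported there.

Equation (30) contains that simulated value but does not determine the sharp constant. We have not decided stability for $1.75<\mu/\omega<2.4$, and the instability in Result 1 is linear. The proofs also concern the infinite channel, so they do not address slow resonances with the axial modes of a finite trap.

## Appendix A: Shape of the background

We have $(H-m+3\rho^2)\rho'=-2y\rho$ and $(H-m+3\rho^2+2)(\rho'+y\rho)=2y\rho^3$. The maximum principle on $y>0$ gives $0<p\le y$ and $p'(0)>0$.

Differentiating $p'=p^2+m-y^2-\rho^2$ gives $p''=2p(m-y^2+p^2)-2y$. Let $\chi=p'-p/y$ and $\mathcal A=-\partial_y^2+2y^{-2}+2(m-y^2+3p^2)$. Then

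$$\mathcal A\chi=\frac{4p(y^2-p^2)}{y}\ge0,\qquad \mathcal Ap=4p^3+2y+\frac{2p}{y^2}>0.$$

Thus $\chi/p=(\ln(p/y))'$ has no negative local minimum, and it vanishes as $y\to0$. If it were negative somewhere, it would stay below a negative constant from there on. Then $p$ would be integrable, contradicting $\rho\to0$. So $p/y$ is nondecreasing. In particular, $p'>0$ and $\ln\rho$ is concave in $y^2$.

Choose a centered Gaussian $\gamma$ with $\int\gamma=\int\rho^2$ and $\int\gamma^2=\int\rho^4$. By this concavity, $\rho^2$ exceeds $\gamma$ on a single interval of $|y|$. Hence

$$\Delta(\lambda)=|\{\rho^2>\lambda\}|-|\{\gamma>\lambda\}|$$

is nonnegative on one interval and nonpositive outside it. Since $\int\Delta\,d\lambda=\int\lambda\Delta\,d\lambda=0$, it changes sign twice or vanishes identically. This gives $\rho(0)^2\le\gamma(0)$.

Subtracting a chord shows that $\int f\Delta\,d\lambda\le0$ for every convex $f$. Taking $f=\lambda^2$ and $f=-\sqrt\lambda$, and evaluating the Gaussian integrals, we obtain

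$$\langle\nu^2\rangle\le2/\sqrt3,\qquad\langle\sqrt\nu\rangle\ge8^{1/4}/\sqrt3,\qquad\nu\le\sqrt2.$$

These imply Eq. (4).

## Appendix B: The low-density limit

Let $\delta\to0$ and put $G=\langle\tau\rangle$. Equations (9) and (11) give $\langle\tau_y^2\rangle\le\kappa^2$, so $\langle(\tau-G)^2\rangle=O(\kappa^2)$. In the variable $X=\kappa x$, the averaged equation is

$$-G_{XX}=2G(1-G^2)+o(1),\qquad G(0)=0,\qquad G_X(0)=\cos\alpha'\to1.$$

Thus $G\to\tanh X$. For $X\ge1$ we have $T+u_-^2\ge c\delta$, so Eq. (8) gives exponential decay in $X$ uniformly in $\delta$.

In Eq. (15), write $b/\rho=f_0(x)+f_1$ with $\langle f_1\rangle=0$, and normalize $\int_0^\infty\langle|\nabla(b/\rho)|^2\rangle dx=1$. By Eqs. (3) and (4), $\int\langle Wf_1^2\rangle dx=O(\kappa^2)$.

Concavity gives $\int_0^\infty\langle\tau_x^2\rangle dx\le\kappa$. The constraint then implies $\bar f\equiv\int_0^\infty f_0G'dx=O(\kappa^{1/2})$, so $\bar f^2\int\langle W\rangle dx=O(\kappa^2)$. Finally, Cauchy-Schwarz gives

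$$(f_0(x)-\bar f)^2\le\int_0^xG^2dx'+\int_x^\infty(1-G)^2dx'.$$

Integrating against $\langle W\rangle$, with $\langle W\rangle/\kappa^2\to2\operatorname{sech}^2X$, we find

$$\limsup_{\delta\to0}\Lambda\le2\int_0^\infty\tanh X\,(1-\tanh X)\,dX=2(1-\ln2)<1.$$

## Appendix C: Particle number

Let $\mathcal N=2gN/\omega$ be the integral in Eq. (2). It increases with $m$, since $\rho$ does by comparison. Put $n_4=\int\rho^4dy$ and $I=\mathcal N^{-1}\int n_4(m-z^2)\,dz$. A bar denotes an average over the cloud.

The background minimizes $(\rho,(H-m)\rho)+\frac12\int\rho^4$, with minimum $-n_4/2$. Hence $dn_4/dm=2n$, and integration by parts gives $\overline{z^2}=I/4$. The transverse virial identity gives the kinetic energy per particle as $K_y=\overline{y^2}-I/4$. With $K_y\overline{y^2}\ge1/4$,

$$m=K_y+\overline{y^2}+\overline{z^2}+I\ge\tfrac54I+\sqrt{1+I^2/16}.$$

Thus $I\le1.914$, $2.642$, and $2.86$ at $m=3.5$, $4.5$, and $4.8$, respectively.

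The trial profile $e^{-y^2/3}$, with optimal amplitude, gives $n_4\ge\sqrt{3\pi}\,(m-13/12)_+^2$. Therefore

$$\frac{gN}{\omega}\ge\frac{8\sqrt{3\pi}}{15\,I}\Big(m-\frac{13}{12}\Big)^{5/2}.$$

This exceeds $7.76$ at $m=3.5$ and $13.37$ at $m=4.5$.

For an upper bound, let $S=\overline{y^2+z^2}=(m-I/2)/2$. Apply Cauchy-Schwarz to the density and $(3S-y^2-z^2)_+$. The result is $(2S\mathcal N)^2\le9\pi S^3I\mathcal N$, or

$$\frac{gN}{\omega}\le\frac{9\pi}{16}\,I\Big(m-\frac I2\Big).$$

This is below $17.04$ at $m=4.8$. Taking reciprocals gives the three anisotropy conditions of Sec. VI.

## References

1. E. A. Kuznetsov and S. K. Turitsyn, Sov. Phys. JETP **67**, 1583 (1988).
2. B. P. Anderson *et al.*, Phys. Rev. Lett. **86**, 2926 (2001).
3. A. E. Muryshev, H. B. van Linden van den Heuvell, and G. V. Shlyapnikov, Phys. Rev. A **60**, R2665 (1999).
4. J. Brand and W. P. Reinhardt, Phys. Rev. A **65**, 043612 (2002).
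5. P. G. Kevrekidis, G. Theocharis, D. J. Frantzeskakis, and A. Trombettoni, Phys. Rev. A **70**, 023602 (2004).
6. J. Stockhofe, S. Middelkamp, P. G. Kevrekidis, and P. Schmelcher, EPL **93**, 20008 (2011).
7. A. Muñoz Mateo and J. Brand, Phys. Rev. Lett. **113**, 255302 (2014).
8. U. Tanyeri, M. A. Gürkan, A. Keleş, and M. Ö. Oktel, arXiv:2507.04926.
9. F. Béthuel, P. Gravejat, J.-C. Saut, and D. Smets, Indiana Univ. Math. J. **57**, 2611 (2008).
10. P. Gravejat and D. Smets, Proc. London Math. Soc. **111**, 305 (2015).
11. F. Rousset and N. Tzvetkov, Math. Res. Lett. **17**, 157 (2010).
12. A. de Laire, P. Gravejat, and D. Smets, arXiv:2202.09411.
13. A. Aftalion, P. Gravejat, and E. Sandier, arXiv:2411.16482.
14. A. Aftalion and L. Nguyen, arXiv:2512.01506.
15. M. Reed and B. Simon, *Methods of Modern Mathematical Physics IV* (Academic Press, 1978), Theorem XIII.5.
16. I. V. Barashenkov, Phys. Rev. Lett. **77**, 1193 (1996).
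17. T. Cazenave, *Semilinear Schrödinger Equations* (AMS, 2003), Sec. 9.2.
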